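\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=1.05in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathds{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\eps{\varepsilon}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The Gaussian particle distribution at all times for branching Brownian motion with an inhomogeneous branching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
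We study branching Brownian motion with drift $-\rho$ in which the birth rate at $x$ exceeds the death rate by $\beta x$, a model for an adapting population. Roberts and Schweinsberg showed that when $\rho^3/\beta$ is large, the empirical distribution of the particles is close to a centered Gaussian at times of order $\rho/\beta$. We find the exact range of times for which their conclusion holds; it ends at $(\rho/2\beta)\log(\rho^3/\beta)$. Under a linear bound on the birth rate, we then show that the distribution is Gaussian simultaneously at all later times at which the population is large, with a random mean and variance that we compute. When the birth rate is asymptotically constant up to the right edge, we also prove the predicted convergence to Neveu's continuous-state branching process and to the Bolthausen--Sznitman coalescent.
\end{abstract}

\section{Introduction}

When a large asexual population acquires many beneficial mutations of small effect, the distribution of fitness is expected to take a Gaussian shape and to travel towards higher values. This picture was developed by nonrigorous methods in \cite{tlk,nh,fisher}, among many other works. Roberts and Schweinsberg \cite{rs} proved it for a branching Brownian motion in which the position of a particle is its fitness. Liu and Schweinsberg \cite{ls} extended their description from the bulk to the whole interval between the left-most and right-most particles.

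Both papers treat times that are at most a constant multiple of the time which the descendants of the fittest individuals need to form the bulk. On this time scale the population stays near an equilibrium. The equilibrium is unstable, however, and to our knowledge no earlier theorem says how long the Gaussian shape lasts. Here we follow the process for its whole lifetime. The Gaussian distribution of \cite{rs} is lost at a time that we identify, but only because its mean, and later its variance, begin to move. The shape itself persists forever, or until just before extinction.

\subsection{The Model}

We work with a sequence of processes indexed by $n$, each started from a finite, possibly random, configuration. Particles move independently as Brownian motions with drift $-\rho_n<0$. A particle at $x$ splits in two at rate $b_n(x)$ and dies at rate $d_n(x)$. These rates are locally bounded, and $b_n(x)-d_n(x)=\beta_nx$ with $\beta_n>0$. We write $\rho$ and $\beta$ for $\rho_n$ and $\beta_n$. As in \cite{rs}, we assume that
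\begin{equation}\label{A1}
R:=\rho^3/\beta\to\infty,\qquad \rho\to0,
\end{equation}
and that for some $\Delta\in(0,1)$,
\begin{equation}\label{A2}
d_n(x)\ge\Delta\ \text{ for all }x,\qquad b_n(x)\le1/\Delta\ \text{ for }x\le1/\beta.
\end{equation}
Let $X_i(t)$, $1\le i\le N_n(t)$, be the positions at time $t$. Let $\gamma_1$ be the largest zero of the Airy function $Ai$, let $L=\rho^2/2\beta-(2\beta)^{-1/3}\gamma_1$, and put
\[
Y_n(t)=\sum_ie^{\rho X_i(t)},\qquad Z_n(t)=\sum_ie^{\rho X_i(t)}Ai\big((2\beta)^{1/3}(L-X_i(t))+\gamma_1\big)\1_{\{X_i(t)<L\}}.
\]
Our hypothesis on the initial configuration is also that of \cite{rs}:
\begin{equation}\label{init}
\log\big(\rho^3\beta^{-1/3}e^{-\rho L}Z_n(0)\big)\ \text{ is tight},\qquad \rho^2e^{-\rho L}Y_n(0)\to_p0.
\end{equation}
Conditions \eqref{A1}--\eqref{init} are in force throughout. Two further conditions are assumed only where stated:
\begin{gather}
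b_n(x)\le\beta x/\Delta\ \text{ for }x\ge1/\beta,\label{B1}\\
\sup_{0\le x\le\rho^2/\beta}|b_n(x)-b_0|\to0\ \text{ for some constant }b_0.\label{B2}
\end{gather}
Both hold in the basic example $b_n(x)=(1+\beta x)_+$.

\subsection{Main Results}

Let $\zeta_n(t)$ be the empirical distribution of the points $X_i(t)\sqrt{\beta/\rho}$, or the unit mass at $0$ if $N_n(t)=0$. Let $\mu$ be the standard normal distribution. The main theorem of \cite{rs} states that $\zeta_n(t_n)\Rightarrow\mu$ if $\rho^{2/3}\beta^{-8/9}\ll t_n-\rho/\beta\lesssim\rho/\beta$. Our first result replaces this by the exact range, under the same hypotheses.

\begin{Theo}\label{range}
We have $\zeta_n(t_n)\Rightarrow\mu$ provided that
\begin{equation}\label{early}
\frac{\sqrt{\rho\beta}}{\log R}\Big(t_n-\frac\rho\beta\Big)\to+\infty
\end{equation}
and
\begin{equation}\label{late}
\frac{\beta t_n}\rho-\frac12\log R\to-\infty.
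\end{equation}
If \eqref{early} fails, then the convergence fails for some initial configurations satisfying \eqref{init}. If \eqref{late} fails, then it fails for all of them.
\end{Theo}

To go further, let $m_n(t)$ and $\sigma_n^2(t)$ be the empirical mean and variance of the positions, and let $\cT_n\le\infty$ be the extinction time. Fix any sequence $\omega_n\to\infty$ with $\omega_n\le\log R$, and set
\[
t_n^0=\frac\rho\beta+\frac{\omega_n\log R}{\sqrt{\rho\beta}},\qquad \cI_n=\big\{t\ge t_n^0:\ N_n(t)\ge\omega_n\rho^{-2}\big\}.
\]
We write \emph{whp} for ``with probability tending to one''.

\begin{Theo}\label{alltimes}
Suppose \eqref{B1} holds. Then whp $\cI_n$ contains $[t_n^0,\cT_n-3\beta^{-2/3})$, and
\[
\sup_{t\in\cI_n}\ \sup_{z}\ \bigg|\frac{\#\{i:X_i(t)\le m_n(t)+z\sigma_n(t)\}}{N_n(t)}-\mu((-\infty,z])\bigg|\to_p0.
\]
\end{Theo}

There is no upper limit on $t$ here. The mean, the variance and the fate of the population are all governed by one random variable.

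\begin{Theo}\label{param}
Suppose \eqref{B1} holds. There are random variables $G_n$, with $(G_n)$ and $(1/G_n)$ tight, for which the following holds. Let $\eta=\eta_n(t)>1/2$ solve
\begin{equation}\label{etadef}
(\eta-1)e^{2\eta-1}=G_ne^{\beta t/\rho}/R.
\end{equation}
Then, uniformly in $t\in\cI_n$,
\[
\sigma_n^2(t)=(1+o_p(1))\,\eta\,\frac\rho\beta,\qquad m_n(t)=(1+o_p(1))\,\eta(\eta-1)\frac{\rho^2}\beta+o_p\big(\sqrt{\rho/\beta}\big).
\]
Whp the population survives forever if and only if $G_n>0$. On $\{G_n<0\}$,
\[
\frac{\beta\cT_n}\rho=\log\frac{R}{4|G_n|}+\frac12+o_p(1).
\]
\end{Theo}

Under \eqref{B2} we can identify the law of $G_n$. Let $\varphi$ be the critical F-KPP traveling wave, which solves $\frac12\varphi''+\varphi'+\frac12\varphi=\varphi^2$ and decreases from $1/2$ to $0$. It is asymptotic to a multiple of $ze^{-z}$ as $z\to\infty$ (see \cite{harris}), and $(e^z\varphi)''=2e^z\varphi^2$. We can therefore translate it so that $e^z\varphi(z)=Az+o(1)$ as $z\to\infty$, which determines a constant $A>0$. Put
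\[
\Xi_n(v)=\frac{A}{2^{1/3}Ai'(\gamma_1)b_0}\cdot\frac{\rho^3}{\beta^{1/3}}e^{-\rho L}Z_n(v\rho/\beta).
\]
Neveu's continuous-state branching process \cite{neveu} is the Markov process $\Xi$ with $\E[e^{-\theta\Xi(v)}\mid\Xi(0)]=\exp(-\theta^{e^{-v}}\Xi(0))$.

\begin{Theo}\label{neveuthm}
Suppose \eqref{B2} holds and $\Xi_n(0)\Rightarrow\Xi(0)$.
\begin{enumerate}
\item The finite-dimensional distributions of $\Xi_n$ converge to those of Neveu's process $\Xi$. Jointly with this, $G_n\Rightarrow G=\lim_{v\to\infty}e^{-v}\log\Xi(v)$, and $\P(G\le a\mid\Xi(0))=\exp(-e^{-a}\Xi(0))$.
\item Fix $v>0$ and sample $k$ particles uniformly at time $(1+v)\rho/\beta$. For $0<s\le v$, partition the sample according to ancestors at time $(v-s)\rho/\beta$. The finite-dimensional distributions of this partition-valued process converge to those of the Bolthausen--Sznitman coalescent.
\end{enumerate}
\end{Theo}

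The construction of $G_n$ does not use \eqref{B1}. When \eqref{B1} and \eqref{B2} both hold, the theorems show that the survival probability tends to $1-\E e^{-\Xi(0)}$. They also describe the critical window of Theorem \ref{range}: if $\beta t_n/\rho-\frac12\log R\to c$, then $\zeta_n(t_n)$ converges in distribution to the normal law with variance one and random mean $e^{c-1}G$.

\subsection{A heuristic analysis based on the motion of the right edge}

The following calculation is not used in the proofs. Suppose the right edge of the population is at $\lambda^2/2\beta$. The net growth rate there is $\lambda^2/2$, so the edge advances at speed $\lambda-\rho$, and $\lambda\dot\lambda=\beta(\lambda-\rho)$. The fixed point $\lambda=\rho$ is unstable. Early fluctuations move the edge by order $1/\rho$, which changes $\lambda/\rho$ by order $1/R$, and this perturbation grows like $e^{\beta t/\rho}$.

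Descendants of the edge form the bulk after a time $\lambda/\beta$. They then have variance $\lambda/\beta$ and mean $\lambda(\lambda-\rho)/\beta$. The mean becomes comparable to the standard deviation when $|\lambda/\rho-1|\asymp R^{-1/2}$, which explains \eqref{late}. Solving the differential equation, with $\eta=\lambda/\rho$, gives \eqref{etadef}. The logarithm of the number of these descendants is about $\lambda^2(2\lambda/3-\rho/2)/\beta$, so extinction should occur when $\eta=3/4$.

The difficulty is that the instability also amplifies the errors in any estimate. We therefore show that a rough description of the edge renews itself over short time intervals, wherever the edge happens to be. A precise analysis is needed only near the fixed point.

\subsection{Additional connections to previous work}

We use three estimates from \cite{rs} on the time scale $\rho/\beta$; they are stated in Section \ref{rescale}. The results of \cite{ls} are finer than ours in space, since they reach the extreme tails, but are limited to times $O(\rho/\beta)$. The picture of lineages that follow the edge and then leave it along a parabola comes from \cite{bbhhr,rs}.

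Theorem \ref{neveuthm} was conjectured in \cite[Section 1.4]{rs}, and its second part was predicted by Neher and Hallatschek \cite{nh}. The analogous theorem for branching Brownian motion with absorption is due to Berestycki, Berestycki and Schweinsberg \cite{bbs}. For that model, Maillard and Schweinsberg \cite{ms} used the long-time behavior of Neveu's process to study extinction. We argue in the opposite direction, deducing convergence to Neveu's process from the law of $G$. Our tools for this are product martingales, as in McKean \cite{mckean}, and explicit sub- and supersolutions. The latter join an Airy function to a nonlinear boundary layer, an ansatz familiar from the nonrigorous work in \cite{nh,fisher}.

We do not treat the model with a fixed population size discussed in \cite{rs}, or initial configurations that violate \eqref{init}.

\section{Outline of the Proofs}

This section states three propositions and derives the theorems from them. The propositions are proved in Sections \ref{renewsec}--\ref{edgesec}.

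\subsection{Rescaling}\label{rescale}

From now on we multiply positions by $\beta^{1/3}$ and times by $\beta^{2/3}$, and we regard $b=b_n$ and $d=d_n$ as functions of the new position. Put $r=R^{1/3}$ and $\kappa=\beta^{-2/3}$. Particles now have drift $-r$, split at rate $\kappa b(x)$ and die at rate $\kappa d(x)$. Also $b(x)-d(x)=x/\kappa$ and $r^2/\kappa=\rho^2\to0$. Let $\nu_s$ be the measure giving mass $1/\kappa$ to each particle at time $s$, and let $(\F_s)$ be the natural filtration.

In these units $L=r^2/2+e_1$, where $e_1=-2^{-1/3}\gamma_1$. The function
\[
\Phi(y)=\frac{Ai(2^{1/3}y+\gamma_1)}{2^{1/3}Ai'(\gamma_1)}
\]
is positive on $(0,\infty)$ and satisfies $\frac12\Phi''=(y-e_1)\Phi$, $\Phi(0)=0$ and $\Phi'(0)=1$. Define
\[
\cY(s)=r^3\la\nu_s,e^{r(x-L)}\ra,\qquad \cZ(s)=r^3\la\nu_s,e^{r(x-L)}\Phi(L-x)\1_{\{x<L\}}\ra.
\]
Then \eqref{init} says that $\log\cZ(0)$ is tight and $\cY(0)/r\to_p0$, and $\Xi_n(v)=A\cZ(vr)/b_0$. We quote the following from \cite{rs}.
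\begin{itemize}
\item[(F1)] (Proposition 2.3.) If $s/r\to v\in(0,\infty)$, then $\log\cZ(s)$ is tight and $\cY(s)/r\to_p0$.
\item[(F2)] (Equation (5.8), in the proof of Proposition 2.1.) Let $(\log r)^{1/3}\ll s\ll r$, and let $f\ge0$ be bounded and measurable with $\int_0^\infty f\Phi>0$. Then $r^3\la\nu_s,e^{r(x-L)}f(L-x)\ra/\cZ(0)$ converges in probability to a positive constant.
\item[(F3)] (Proposition 2.2.) If $r^{2/3}\ll s-r\ll r$, then $N_n(s)/(c_n\cZ(0))\to_p1$, where $c_n$ depends only on $\rho$ and $\beta$.
\end{itemize}

Call $\lambda$ \emph{admissible} if $\lambda\ge0.7r$ and, when \eqref{B1} is not assumed, $\lambda\le3r$. For such $\lambda$ we have $b(x)+d(x)\le C(1+\lambda^2/\kappa)$ whenever $|x|\le10\lambda^2$. An event holds \emph{with overwhelming probability} if its complement has probability $O(\lambda^{-p})$ for every $p$, uniformly over the configurations considered. The positive constants $c,C$ may change from line to line, and $n$ is always taken large.

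\subsection{Martingales}

Let $\A u=\partial_su+\frac12u_{xx}-ru_x+xu$. For smooth $u$, the process $\la\nu_s,u\ra-\int_0^s\la\nu_{s'},\A u\ra\,ds'$ is a local martingale with bracket
\begin{equation}\label{bracket}
\int_0^s\big\la\nu_{s'},(b+d)u^2+\kappa^{-1}u_x^2\big\ra\,ds'.
\end{equation}
For real $T$, write $\tau=T-s$ and
\[
w_T(s,x)=\exp(\tau x+\tau^3/6-r\tau^2/2),\qquad M_T(s)=\la\nu_s,w_T(s,\cdot)\ra.
\]
Then $\A w_T=0$. By the many-to-one lemma, $M_T$ is a martingale on $[0,\infty)$, and $M_T(T)$ is the total mass at time $T$. For deterministic $\nu_0$, weighting ancestral paths by $w_T/M_T(0)$ gives a probability law $\Q_T$. Under $\Q_T$, the starting point $x_0$ has law $\pi_T(dx)\propto e^{Tx}\nu_0(dx)$, and $x_s+\tau^2/2-r\tau$ is a standard Brownian motion. For any reference point $x$, put $B_s=x_s+\tau^2/2-r\tau-(x+T^2/2-rT)$. Expanding gives
\begin{equation}\label{weight}
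\log w_T(s,x_s)=\log w_T(0,x)+\tau B_s-s(x-T^2/2)-s^2(T-r/2)+s^3/3.
\end{equation}

\begin{Lemma}\label{second}
Let $\lambda$ be admissible. Let $S$ be the exit time of $(s,x_s)$ from an open set on which $|x|\le10\lambda^2$ and $|\tau|\le2\lambda$ for $s\le t$. Then for $\eps>0$,
\[
\P\Big(\sup_{s\le t}\Big|\frac{M_T(s)}{M_T(0)}-1\Big|>3\eps\Big)\le\frac2\eps\Q_T(S\le t)+\frac{C(1+\lambda^2/\kappa)}{\eps^2M_T(0)}\Q_T\Big[\int_0^{S\wedge t}w_T(s,x_s)\,ds\Big].
\]
\end{Lemma}

\begin{proof}
Let $M^o(s)$ be the contribution to $M_T(s)$ of particles whose ancestral path has exited. Let $M^f(s)$ be the sum of the weights at the first exits up to time $s$. Both are nonnegative submartingales with mean $M_T(0)\Q_T(S\le s)$. The process $M_T-M^o+M^f$ is a martingale. By \eqref{bracket}, its bracket at time $t$ has mean at most $C(1+\lambda^2/\kappa)M_T(0)\Q_T[\int_0^{S\wedge t}w_T\,ds]$. Apply Doob's inequalities.
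\end{proof}

Next let $\cN u=\A u-bu^2$, and for $u\ge0$ let $\Pi_u(s)=\prod_i\big(1-u(s,X_i(s))/\kappa\big)_+$.

\begin{Lemma}\label{product}
If $u$ is smooth and $\cN u\le0$ where $u<\kappa$, then $\Pi_u$ is a submartingale. If $u\le\kappa$ is the positive part of a smooth function and $\cN u\ge0$ where $u>0$, then $\Pi_u$ is a supermartingale. A particle at $x$ has descendants one time unit later with probability at most $C(1+x_+)/\kappa$.
\end{Lemma}

\begin{proof}
Each factor contributes $-\cN u/\kappa$, times the product of the other factors, to the drift. The local time terms in the It\^o--Tanaka formula have the required signs. This proves the first two claims.

For $0\le u\le\kappa$ we have $xu-bu^2=xu(1-u/\kappa)-du^2\le x_+u-\Delta u^2$. So the function $u=(2/\Delta)\big(1+\log(1+e^x)+(1-s)^{-1}\big)$ satisfies $\cN u\le0$ where $u<\kappa$. For $s$ near $1$, $\Pi_u(s)$ is the indicator of extinction. The last claim follows.
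\end{proof}

The edge will follow solutions of
\begin{equation}\label{ode}
\dot\lambda=1-r/\lambda.
\end{equation}
Given a solution and a constant $E$, put $g=1+\dot\lambda=2-r/\lambda$ and $y=\lambda(s)^2/2+E-x$. Since $\partial_sy=\lambda-r$, differentiation gives
\begin{equation}\label{frame}
\A\big(e^{-\lambda y}U(s,y)\big)=e^{-\lambda y}\big(\partial_sU+\tfrac12U_{yy}+(E-gy)U\big).
\end{equation}
Also, $\psi_\lambda(T):=\log w_T(0,\lambda^2/2)=T\lambda^2/2+T^3/6-rT^2/2$ satisfies
\begin{equation}\label{psi}
\frac d{ds}\psi_{\lambda(s)}(T-s)=-\frac12(\lambda(s)-T+s)^2.
\end{equation}

\subsection{Three propositions}

Let $y=\lambda^2/2-x$. A configuration $\nu$ is \emph{$(\lambda,k)$-regular} if
\[
\la\nu,e^{-\lambda y}\1_{\{1\le y\le4\}}\ra\ge1\qquad\text{and}\qquad\la\nu,e^{-\lambda y}\ra\le e^k.
\]
It has \emph{tail $(\theta,\cE)$} if in addition $\la\nu,e^{-\theta y}\ra\le e^{\cE}$. Put $K(\lambda)=\log^2\lambda$. The first proposition says that regularity renews itself.

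\begin{Prop}\label{renew}
Let $\lambda\ge3r/4$ be admissible, let $K=K(\lambda)$, and let $K\le h\le20K$. Let $\lambda(\cdot)$ solve \eqref{ode} with $\lambda(0)=\lambda$. Suppose $\nu_0$ is $(\lambda,K)$-regular. There is an $\F_h$-measurable $\hat\lambda$ such that, with overwhelming probability, $\hat\lambda=\lambda(h)+O(K/\lambda^2)$ and $\nu_h$ is $(\hat\lambda,K(\hat\lambda))$-regular with tail $(\lambda-h,h^3)$.
\end{Prop}

The second says that a regular edge produces a Gaussian bulk. Put $\bar m(t)=\lambda^2/2+t^2/2-rt$.

\begin{Prop}\label{gauss}
Fix $\eps\in(0,1/10)$. Let $\lambda$ be admissible, and let $\nu_0$ be $(\lambda,k)$-regular with tail $(\theta,\cE)$, where $\lambda-\lambda^{1/10}\le\theta\le\lambda$ and $1\le k\le\cE$. Let $\delta\in(0,1]$ satisfy $\cE\le\eps\delta\sqrt\lambda$, with $\delta=1$ if $\lambda\le0.8r$. Let $h\ge1$ and $\theta+2\delta\le t_1\le t_2\le\lambda-h-1$.
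\begin{enumerate}
\item On $[t_1,t_2]$ we have $0\le\log M_t(0)-\psi_\lambda(t)\le\cE$. If $\lambda>0.8r$, then $\log M_t(0)\ge\lambda^3/30$. If $\lambda\le0.8r$, then $\frac d{dt}\log M_t(0)\le-r^2/8$.
\item Outside an event of probability at most
\begin{equation}\label{fail}
C_\eps\Big(\big(1+(t_2-t_1)\sqrt\lambda\big)\big(e^{k-h/2}+e^{-\sqrt\lambda}\big)+\frac{\1_{\{\lambda\le0.8r\}}}{r^2M_{t_2}(0)}\Big),
\end{equation}
we have for all $t\in[t_1,t_2]$ and $|a|\le1/2$,
\begin{equation}\label{mgf}
\log\big\la\nu_t,e^{a(x-\bar m(t))/\sqrt\lambda}\big\ra=\log M_t(0)+a^2/2+O(\eps).
\end{equation}
\end{enumerate}
\end{Prop}

The third describes the escape from the fixed point. Let $s^*=\frac54r\log r$, and put
\[
b_+=\liminf_n\inf_{[0,r^2]}b,\qquad b_-=\limsup_n\sup_{[0,r^2]}b.
\]
Thus $\Delta\le b_+\le b_-\le1/\Delta$. The signs refer to the super- and subsolution in which these constants will appear.

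\begin{Prop}\label{edge}
Let $\varsigma\in[s^*,s^*+r]$ be a stopping time and let $\Lambda$ be $\F_\varsigma$-measurable. Suppose that whp $|\Lambda-r|\le\sqrt r$ and $\nu_\varsigma$ is $(\Lambda,K(\Lambda))$-regular. Put $G_n=r^2(\Lambda-r)e^{-\varsigma/r}$. Let $v_n\to v>0$, or let $v_n=v=0$. Then for every real $a$ and every $\eps>0$, whp
\begin{align*}
\P(G_n\le a+\eps\mid\F_{v_nr})&\ge\exp\big(-e^{-ae^v}A\cZ(v_nr)/b_+\big)-\eps,\\
\P(G_n\le a-\eps\mid\F_{v_nr})&\le\exp\big(-e^{-ae^v}A\cZ(v_nr)/b_-\big)+\eps.
\end{align*}
\end{Prop}

\subsection{Following the right edge}

Define $\lambda_0$ by $\lambda_0^2/2=L-(3\log r+\log\log r)/r$, so that $r\le\lambda_0\le r+C/r$.

\begin{Lemma}\label{start}
Let $(\log r)^{1/3}\ll s\le\log^2r$, and delete the particles to the right of $L+1$ at time $s$. Whp this does not change the process from time $s+1$ on, and the remaining configuration is $(\lambda_0,2\log\log r)$-regular with tail $(r-s,s^3)$.
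\end{Lemma}

\begin{proof}
By (F2), $\cY(s)$ is tight. By Lemma \ref{product}, the conditional probability that some deleted particle has descendants at time $s+1$ is at most $Ce^{-r}\cY(s)$.

With $y=\lambda_0^2/2-x$ we have $e^{-ry}=r^3(\log r)e^{r(x-L)}$. Also $e^{-\lambda_0y}\le2e^{-ry}$ for $x\le L+1$, and $e^{-\lambda_0y}\ge e^{-ry}/2$ for $y\le4$. Regularity now follows from (F2) with $f=1$ and $f=\1_{[2,3]}$.

Since $M_r$ is a martingale,
\[
\E\big[\la\nu_s,e^{(r-s)(x-L)}\ra\mid\F_0\big]=e^{e_1s+s^3/6}r^{-3}\cY(0).
\]
Replacing $L$ by $\lambda_0^2/2$ costs a factor of at most $r^4$, and $s^3\gg\log r$. Markov's inequality gives the tail bound.
\end{proof}

Apply the lemma at time $s_0=\log r$. Given $s_j$ and $\lambda_j$, put $K_j=K(\lambda_j)$ and $s_{j+1}=s_j+K_j$. Let $\lambda_{j+1}$ be given by Proposition \ref{renew}, applied at time $s_j$ with $h=K_j$. We stop at the first index $J$ with $\lambda_J\le3r/4+K_J$ or, when \eqref{B1} is not assumed, with $\lambda_J>2r$. We also stop if the conclusion of the lemma or the proposition fails.

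Until a failure, $\xi_j=\lambda_j-r$ satisfies
\begin{equation}\label{rec}
\xi_{j+1}-\xi_j=K_j\big((1+o(1))\xi_j/\lambda_j+O(\lambda_j^{-2})\big).
\end{equation}
By Gronwall's inequality, $|\xi_j|\le r^{1/3}$ as long as $s_j\le s^*+r$. Let $j_*$ be the first index with $s_j\ge s^*$. Since $j_*\le r^2$, whp there is no failure up to step $j_*$. We define $G_n$ as in Proposition \ref{edge}, with $\varsigma=s_{j_*}$ and $\Lambda=\lambda_{j_*}$. In case of a failure we take $\Lambda=r$ and let $\varsigma$ be the later of $s^*$ and the time of the failure.

\begin{Lemma}\label{Glimit}
The sequences $(G_n)$ and $(1/G_n)$ are tight, and $\liminf_n\P(G_n\le-a)>0$ for every $a$. Part 1 of Theorem \ref{neveuthm} holds, also when the positive times $v$ are replaced by sequences $v_n\to v$.
\end{Lemma}

\begin{proof}
Proposition \ref{edge} with $v=0$ gives the tightness of $(G_n)$ and the lower bound. Fix a countable set of times $v$ containing the nonnegative integers. By (F1), every subsequence has a further subsequence along which $G_n$ and the variables $A\cZ(v_nr)$ converge jointly. Call the limits $G$ and $\mathsf Z_v\in(0,\infty)$, and let $\mathcal H_v=\sigma(\mathsf Z_{v'}:v'\le v)$.

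Multiply the inequalities of Proposition \ref{edge} by nonnegative bounded continuous functions of finitely many of the variables up to time $v$, and pass to the limit. Using continuity in $a$, we get
\begin{equation}\label{twosided}
\exp\big(-e^{-ae^v}\mathsf Z_v/b_+\big)\le\P(G<a\mid\mathcal H_v)\le\P(G\le a\mid\mathcal H_v)\le\exp\big(-e^{-ae^v}\mathsf Z_v/b_-\big).
\end{equation}
Thus the family $e^vG-\log\mathsf Z_v$ is tight. So $e^{-v}\log\mathsf Z_v\to_pG$, and $G$ is $\mathcal H_\infty$-measurable. Moreover
\[
\P(G=0\mid\mathcal H_v)\le\sup_{z>0}\big(e^{-z/b_-}-e^{-z/b_+}\big)<1.
\]
L\'evy's zero--one law gives $\P(G=0)=0$, so $(1/G_n)$ is tight.

Under \eqref{B2} we have $b_\pm=b_0$, and \eqref{twosided} is an equality. Put $\Xi(v)=\mathsf Z_v/b_0$. Given $\theta>0$ and $v'<v$, choose $a$ with $e^{-ae^v}=\theta$. Then
\[
\E[e^{-\theta\Xi(v)}\mid\mathcal H_{v'}]=\P(G\le a\mid\mathcal H_{v'})=\exp\big(-\theta^{e^{-(v-v')}}\Xi(v')\big).
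\]
This identifies every subsequential limit.
\end{proof}

By \eqref{rec}, there is a constant $C_0$ such that whenever $|\xi_j|\ge C_0/r$, the next term has the same sign and
\begin{equation}\label{grow}
|\xi_{j+1}|-|\xi_j|\asymp K_j|\xi_j|/\lambda_j.
\end{equation}
We have $|\xi_{j_*}|\sim|G_n|r^{-3/4}$, which whp exceeds $r^{-7/8}$. On this event, within $r^2$ further steps either the construction stops or $\xi_j\ge r$. In the second case $\lambda_j$ increases by at least one at each later step. Hence $\sum_j\lambda_j^{-4}=o(1)$. So whp there is never a failure, and any further events that have overwhelming conditional probability at each step occur at all steps.

The function $\Theta(\lambda)=\lambda+r\log|\lambda/r-1|$ increases at unit rate along nonconstant solutions of \eqref{ode}. For $j\ge j_*$, \eqref{grow} gives
\[
\Theta(\lambda_{j+1})-\Theta(\lambda_j)-K_j=O\Big(\frac{K_j}{\lambda_j|\xi_j|}\Big)=O\Big(\frac1{|\xi_j|}-\frac1{|\xi_{j+1}|}\Big).
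\]
These errors sum to $O(r^{7/8})$. Put $T_j=s_j+\lambda_j$ and $\eta_j=\lambda_j/r$. We obtain, uniformly in $j\ge j_*$,
\begin{equation}\label{etaj}
(\eta_j-1)e^{2\eta_j-1}=(1+o_p(1))\,G_ne^{T_j/r}/R.
\end{equation}
For $j\le j_*$, \eqref{grow} gives $|\xi_j|\le\max(C_0/r,|\xi_{j_*}|)=O_p(r^{-3/4})$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{alltimes} and \ref{param}]
Fix $\eps\in(0,1/10)$ and write $\omega=\omega_n$. In the present units $t_n^0=r+3\omega\log r/\sqrt r$, and $\cI_n$ is the set of $t\ge t_n^0$ at which the total mass is at least $\omega r^{-2}$. We cover $\cI_n$ by intervals on which \eqref{mgf} holds. Their endpoints are given in absolute time.

\emph{Early times.} Let $t'=r+2\log^7r/\sqrt r$. We apply Lemma \ref{start} at a time $s$, followed by Proposition \ref{gauss} with $h=s/3$, in two ways. For $[t_n^0,t']$, take $s^3=\omega^{1/2}\log r$ and $\delta=\omega\log r/\sqrt r$. Then \eqref{fail} is $O(e^{-s/6}\log^9r)=o(1)$. For $[t',r+\frac12\log^2r]$, take $s=\log^2r$ and $\delta=\log^7r/\sqrt r$. Again \eqref{fail} is $o(1)$. In both cases $\bar m=O(\log^4r)$ and $\lambda_0\sim r$. The second interval contains $T_0+2$.

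\emph{Later times.} For each $j\le J$, apply Proposition \ref{renew} at time $s_j$ once more, now with $h=20K_j$, and call the resulting parameter $\hat\lambda_j$. Since $g\ge1/2$, we have $s_j+20K_j+\hat\lambda_j\ge T_j+10K_j-1$. We may therefore apply Proposition \ref{gauss} at time $s_j+20K_j$, with $\delta=1$ and $h=6K_j$, to any subinterval of $[T_j+2,T_j+3K_j]$. The first term of \eqref{fail} is then $O(\lambda_j^{-p})$ for every $p$.

For $t=T_j+v$ in this interval, let $M^j_t$ be the expected mass at time $t$ given $\F_{s_j+20K_j}$. By part 1 of that proposition and \eqref{psi},
\begin{equation}\label{size}
\log M^j_t=\psi_{\lambda_j}(\lambda_j+v)+O(K_j^3)=\tfrac23\lambda_j^2\big(\lambda_j-\tfrac34r\big)-v\lambda_j(r-\lambda_j)+O(\lambda_jK_j^2).
\end{equation}
For $j<J$ we use the interval $[T_j+2,T_{j+1}+2]$. This is allowed because $K_j/3\le T_{j+1}-T_j\le2K_j+1$. If $\hat\lambda_j\le0.8r$, then $v\le K_j\le\lambda_j-3r/4$ on this interval, so \eqref{size} is at least $r^2K_j/6$. Hence for every $j<J$, with overwhelming probability, \eqref{mgf} holds on the interval and the mass there exceeds $e^{r^2}$. If $G_n>0$, then whp $J=\infty$, these intervals cover $[T_0+2,\infty)$, and the population survives.

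\emph{Extinction.} If $G_n<0$, then whp $J<\infty$ and $D:=\lambda_J-3r/4\in[K_J/2,K_J]$. By \eqref{size},
\[
\log M_t^J=\tfrac3{16}r^2(2D-v)+O(rK_J^2).
\]
So there is a time $t_*=T_J+2D+o(1)$ with $M^J_{t_*}=\omega^{1/2}r^{-2}$. For the interval $[T_J+2,t_*]$, the bound \eqref{fail} is $o(1)$. Thus whp \eqref{mgf} holds up to time $t_*$, and the mass exceeds $e^{r^2/9}$ up to time $t_*-1$.

By part 1 of Proposition \ref{gauss}, the conditional means of $\la\nu_{t_*+1},1\ra$ and of $\la\nu_s,e^x\ra$, $t_*\le s\le t_*+2$, are at most $e^{-r^2/9}$. Lemma \ref{product} then shows that whp the population is extinct at time $t_*+2$. The drift of the total mass is $\la\nu_s,x\ra\le\la\nu_s,e^x\ra$. By the maximal inequality, the mass reaches $\omega r^{-2}$ during $[t_*,t_*+2]$ with probability at most $\omega^{-1/2}+o(1)$. So whp $\cI_n$ contains no time after $t_*$, and $t_*\le\cT_n\le t_*+2$. The formula for $\cT_n$ is \eqref{etaj} with $\eta_J\to3/4$.

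\emph{Conclusion.} If moment generating functions converge to $e^{a^2/2}$ on $[-1/2,1/2]$, then the distribution functions converge uniformly, and the first two moments converge. Since $\eps$ is arbitrary, \eqref{mgf} proves Theorem \ref{alltimes}. It also shows that on the $j$th interval the variance is $(1+o_p(1))\lambda_j$, and the mean is
\[
\bar m+o_p(\sqrt{\lambda_j})=(1+o(1))\lambda_j\xi_j+o_p(\sqrt{\lambda_j}).
\]
For $j\ge j_*$, compare \eqref{etaj} with \eqref{etadef}. The derivative of $2\eta+\log|\eta-1|$ with respect to $\log|\eta-1|$ is $2\eta-1\asymp\eta$, and $t-T_j=O(K_j)=o(\lambda_j)$. Hence $\eta_j-1=(1+o_p(1))(\eta_n(t)-1)$. For $j<j_*$, and at the early times, both $r^2(\eta_n(t)-1)$ and $\bar m$ are $O_p(r^{1/4})$. This proves Theorem \ref{param}.
\end{proof}

Without \eqref{B1}, the same proof gives the same conclusions on $\{G_n<0\}$, and on $\{G_n>0\}$ for the times at which $\eta_n(t)\le3/2$.

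\begin{proof}[Proof of Theorem \ref{range}]
Under \eqref{early} we can choose $\omega_n$ so that $t_n\ge t_n^0$. Under \eqref{late}, $\eta_n(t_n)-1=o_p(r^{-3/2})$ and whp $t_n\in\cI_n$. The mean is then $o_p(\sqrt r)$ and the variance is $(1+o_p(1))r$, so $\zeta_n(t_n)\Rightarrow\mu$.

Suppose \eqref{late} fails. Pass to a subsequence on which $t_n/r-\frac12\log R$ is bounded below, and on which $t_n/r-\log R$ either tends to $-\infty$ or is bounded below. In the first case, on $\{G_n\le-1\}$ the distribution $\zeta_n(t_n)$ is whp close to a normal law with variance one and mean at most $-c$. In the second case, for large $a$ the population is whp extinct at time $t_n$ on $\{G_n\le-a\}$. By Lemma \ref{Glimit}, the convergence fails.

Suppose \eqref{early} fails, so that $t=t_n\le r+C_1\log r/\sqrt r$ along a subsequence, for some $C_1\ge1$. Choose $D\in\{\sqrt r/8C_1,\sqrt r/4C_1\}$ such that
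\begin{equation}\label{offcenter}
|L-D+t^2/2-rt|\ge\sqrt r/16C_1.
\end{equation}
Start with mass $r^{-3}e^r$ at $L-1$ and mass $\mathsf m=r^{-9/4}e^{rD}$ at $x_0=L-D$, rounded to multiples of $1/\kappa$. Then $\cZ(0)\to\Phi(1)$ and $\cY(0)\sim r^{3/4}$, so \eqref{init} holds. At time $t$, the ratio of the expected mass of the second family to that of the first is asymptotic to $r^{3/4}e^{(r-t)(D-1)}\ge r^{1/2}$.

Apply Lemma \ref{second} to the second family, with $\lambda=r$, $T=t$, reference point $x_0$, and the region $-r^2<B_s<D/8+s$. The exit probability tends to zero. In this region, \eqref{weight} and $x_0\ge r^2/2-D$ give, for $s\le t$,
\begin{align*}
\log\frac{w_t(s,x_s)}{w_t(0,x_0)}&\le(r+1)\Big(\frac D8+s\Big)+sD+(r-t)s\Big(s-\frac{r+t}2\Big)-\frac{rs^2}7\\
&\le\frac{rD}7+4rs-\frac{rs^2}7\le\frac12\log\mathsf m.
\end{align*}
So the mass of this family at time $t$, divided by its mean, tends to one in probability and hence in $L^1$. The first family is negligible by Markov's inequality. If $\zeta_n(t_n)\Rightarrow\mu$, then the normalized mean measure of the second family, rescaled by $\sqrt r$, would converge to $\mu$. But before rescaling that measure is normal with mean $L-D+t^2/2-rt$, which contradicts \eqref{offcenter}.
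\end{proof}

\begin{proof}[Proof of Theorem \ref{neveuthm}]
Part 1 is in Lemma \ref{Glimit}. For part 2, fix $0\le v_1<\dots<v_p<v$ and an integer $q$. At each time $v_ir$, give every particle an independent uniform label from $\{1,\dots,q\}$. The type of a particle is the list of labels received so far by its ancestors.

One particle contributes at most $Cr^2/\kappa=o(1)$ to $\cZ$. By Chebyshev's inequality, each labeling therefore divides the contribution of every existing type to $\Xi_n$ into $q$ asymptotically equal parts. By induction and (F1), every type satisfies \eqref{init} when it is created. By part 1 and the branching property, the contributions of the types evolve in the limit as independent Neveu processes between labelings. After the last labeling they do so until time $v_nr$, where $v_n=v-r^{-1/4}$. Now apply (F3) to each type from time $v_nr$. The numbers of particles of the various types at time $(1+v)r$ are asymptotically proportional to their contributions to $\Xi_n(v_n)$.

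Bertoin and Le Gall \cite{blg} represent Neveu's process by a flow of stable subordinators, in which ancestors correspond to jumps. They prove that the ancestral partitions of a uniform sample from this flow form the Bolthausen--Sznitman coalescent. Label the ancestors at times $v_1,\dots,v_p$ in the flow in the same way. By Poisson thinning, the masses of the types follow exactly the limiting dynamics just described. So the types of our $k$ particles converge in law to the types of a sample from the flow at time $v$. In both models, outside an event of probability at most $pk^2/q$, two sampled individuals share their $i$th label exactly when they share their ancestor at the $i$th time. Let $q\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{renew}}\label{renewsec}

The idea is that weight away from a fixed strip behind the edge decays at rate at least $12$, while weight in the strip is passed on with a loss of rate at most $11$. On $[0,h]$ we have $1/2\le g\le2$. Use \eqref{frame} with $E=0$, and abbreviate $\{U\}_s=\la\nu_s,e^{-\lambda(s)y}U(y)\ra$.

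\medskip\noindent\emph{Step 1: an upper barrier.} Let $c_0=1/40$ and $I=[c_0,24]$. Fix a smooth positive function $V$ on $[-c_0,\infty)$ that equals $\sqrt{y+2c_0}$ on $[-c_0,c_0]$ and is constant on $[1,\infty)$. On $[-c_0,c_0]$ we have $V''/2V\le-1/(72c_0^2)<-22$, and on $[24,\infty)$ we have $gy\ge12$. So
\begin{equation}\label{lyap}
\tfrac12V''-gyV\le-12V+C\1_I.
\end{equation}
Kill every particle that has $y\le-c_0$ at some time in $[0,h-1]$. By \eqref{frame} and \eqref{lyap}, the killed process has $\E\{V\}_s\le e^{Ch}$ for $s\le h-1$, and the expected mass killed in $(0,h-1]$ is at most $e^{Ch-c\lambda}$. The mass killed at time $0$, weighted by $1+x$, is at most $C\lambda^2e^{K-c_0\lambda}$. By Lemma \ref{product}, with overwhelming probability the killing does not change $\nu_h$. In Steps 1--3 we work with the killed process.

For a Brownian motion $B$ started at $y\ge-c_0$, we have $\E_y\exp\big(-\int_0^1g(h-1+s)B_s\,ds+|B_1|/2\big)\le C$, because $g\ge1/2$. By \eqref{frame} and the Feynman--Kac formula,
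\begin{equation}\label{last}
\E\big[\{e^{|y|/2}\}_h\mid\F_{h-1}\big]\le C\{V\}_{h-1}.
\end{equation}
In the same way, $\E\{1\}_s\le e^{Ch}$ for all $s\le h$.

\medskip\noindent\emph{Step 2: a lower bound.} Fix a smooth nonzero $f_0$ with $0\le f_0\le\1_{[2,3]}$. Let $U(t,y)$ solve $\partial_tU=\frac12U_{yy}-2yU$ on $(c_0/2,25)$, with zero boundary values and $U(0,\cdot)=f_0$, and extend it by zero. This function does not depend on $n$, and $U$ and $U_y$ are bounded. The principal Dirichlet eigenvalue of $-\frac12\partial_y^2+2y$ on this interval is less than the one on $(2,3)$, which is at most $\pi^2/2+6<11$. Hence $U(t,y)\ge ce^{-11t}$ for $t\ge1$ and $y\in I$.

Put $H(s)=\{U(h-s,\cdot)\}_s$. We have $g\le2$, and the two kinks of $U$ are convex. By \eqref{frame} and the It\^o--Tanaka formula, $H$ is the sum of a nondecreasing process and a martingale started at zero. Since $y\ge c_0/2$ on the support of $U$, \eqref{bracket} shows that the bracket of the martingale has mean at most $C\lambda^2e^{-c\lambda}\int_0^h\E\{1\}_s\,ds$. So with overwhelming probability the martingale stays within $e^{-c\lambda}$ of zero. Regularity gives $H(0)\ge ce^{-11h}$, and it follows that $H(h)\ge\frac12\sup_{s\le h}H(s)$. Writing $Z_*=\{\1_{[2,3]}\}_h\ge H(h)$, we conclude that with overwhelming probability
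\begin{equation}\label{lower}
e^{-11h}+\sup_{s\le h-1}e^{-11(h-s)}\{\1_I\}_s\le CZ_*.
\end{equation}

\medskip\noindent\emph{Step 3: comparison.} For $s\le h-1$, put
\[
W(s)=e^{-12(h-s)}\{V\}_s,\qquad \mathcal B(s)=Ce^{-11h}+C\int_0^se^{-12(h-s')}\{\1_I\}_{s'}\,ds'.
\]
For large enough $C$ we have $W(0)\le\mathcal B(0)$, because $K\le h$, and $W-\mathcal B$ is a local supermartingale by \eqref{lyap}. Since $W\ge0$ and $\mathcal B$ is continuous and increasing, $W/\mathcal B-\log\mathcal B$ is also a local supermartingale. By localization and the Fatou and Jensen inequalities,
\[
\E\Big[\frac{W(h-1)}{\mathcal B(h-1)}\Big]\le1+\log\frac{\E\mathcal B(h-1)}{\mathcal B(0)}\le Ch.
\]
On the event \eqref{lower} we have $\mathcal B(h-1)\le CZ_*$. By \eqref{last} and Markov's inequality, with overwhelming probability
\begin{equation}\label{ratio}
\{e^{|y|/2}\}_h\le e^{K/2}\mathcal B(h-1)\le Ce^{K/2}Z_*,\qquad|\log Z_*|\le Ch.
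\end{equation}

\medskip\noindent\emph{Step 4: recentering.} Define $\hat\lambda$ by $\hat\lambda^2/2=\lambda(h)^2/2+(\log Z_*-1)/\lambda(h)$, and let $\hat y=\hat\lambda^2/2-x$. On the event \eqref{ratio}, we have $\hat\lambda-\lambda(h)=O(h/\lambda^2)$ and $\hat y-y=o(1)$. Also
\[
e^{-\hat\lambda\hat y}=eZ_*^{-1}e^{-\lambda(h)y}e^{-(\hat\lambda-\lambda(h))\hat y}.
\]
So $\nu_h$ is $(\hat\lambda,K/2+C)$-regular, and $K/2+C\le K(\hat\lambda)$.

Finally, with overwhelming probability $M_\lambda(h)\le e^KM_\lambda(0)\le e^{2K+\psi_\lambda(\lambda)}$. Since $0\le\lambda(s)-\lambda+s\le2s$, \eqref{psi} gives $\psi_\lambda(\lambda)-\psi_{\hat\lambda}(\lambda-h)\le\frac23h^3+O(h)$. Therefore
\[
\la\nu_h,e^{-(\lambda-h)\hat y}\ra=M_\lambda(h)e^{-\psi_{\hat\lambda}(\lambda-h)}\le e^{h^3}.\tag*{\qedsymbol}
\]

\section{Proof of Proposition \ref{gauss}}\label{gausssec}

Let $y=\lambda^2/2-x$, so that $M_T(0)=e^{\psi_\lambda(T)}\la\nu_0,e^{-Ty}\ra$. Regularity and convexity give
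\begin{equation}\label{tilts}
e^{\lambda-T}\le\la\nu_0,e^{-Ty}\ra\le e^{\cE},\qquad\theta\le T\le\lambda.
\end{equation}
Note that $\delta\ge\lambda^{-1/2}$. If $T$ is within $\lambda^{-1/2}$ of $[t_1,t_2]$, then $T\pm\delta\in[\theta,\lambda]$, so $\pi_T(e^{\delta|y|})\le2e^{\cE}$. By Jensen's inequality,
\begin{equation}\label{conc}
|\log\pi_T(e^{ay})|\le2|a|\cE/\delta\le2\eps|a|\sqrt\lambda,\qquad|a|\le\delta.
\end{equation}
In particular $\frac d{dT}\log M_T(0)=\bar m(T)-\pi_T(y)=\bar m(T)+O(\sqrt\lambda)$. We also have
\[
\bar m(T)=\lambda(\lambda-r)+o(\lambda^2),\qquad\psi_\lambda(T)=\lambda^2(2\lambda/3-r/2)+o(\lambda^3).
\]
Part 1 follows, and $\bar m(T)\le-r^2/7$ when $\lambda\le0.8r$. In that case we may assume for part 2 that $M_{t_2}(0)\ge r^{-2}$, since otherwise \eqref{fail} exceeds one.

\medskip\noindent\emph{Step 1: one martingale.} Fix $T$ as above, and put $t(T)=\min(T+\lambda^{-1/2},t_2)$ and $H=\lambda-T\ge h$. Use \eqref{weight} with reference point $\lambda^2/2$. Under $\Q_T$, the Brownian motion $B$ starts from $-y$. Let $S$ be its exit time from
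\[
-\lambda^2<B_s<Hs/2-1/4.
\]
Given $y$, the upper boundary is reached with probability at most $e^{-H(y-1/4)}$. By \eqref{tilts}, the average of this under $\pi_T$ is at most $e^{k-3H/4}$. By \eqref{conc} and a Gaussian tail bound, the lower boundary is reached before time $t(T)$ with probability at most $e^{-\lambda}$. Thus
\begin{equation}\label{exit}
\Q_T(S\le t(T))\le e^{k-h/2}+e^{-\lambda}.
\end{equation}

For $s\le T$ and $s<S$, \eqref{weight} bounds $\log w_T(s,x_s)$ by
\[
q(s)=\psi_\lambda(T)+(T-s)\Big(\frac{Hs}2-\frac14\Big)-\frac{s(\lambda^2-T^2)}2-s^2\Big(T-\frac r2\Big)+\frac{s^3}3.
\]
This cubic has positive leading coefficient, and $q'(0)=1/4-H\lambda/2<0$. On $[0,\infty)$ it therefore decreases and then increases, so its maximum on $[0,T-1]$ is at an endpoint. We have $q(0)\le\log M_T(0)-T/4$ and $q(T-1)=\bar m(T)+O(H\lambda)$.

If $\lambda>0.8r$, then $\log M_T(0)\ge\lambda^3/30$, whereas $q(T-1)=O(\lambda^2)$. Also $\log w_T=O(\lambda^2)$ for $|\tau|\le1$ and $s<S$. So $w_T\le e^{-T/4}M_T(0)$ up to time $S\wedge t(T)$.

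If $\lambda\le0.8r$, then $\log M_T(0)\ge-Cr^{3/2}$ and $q(T-1)\le-r^2/8$. The same bound on $w_T$ then holds up to time $S\wedge(T-1)$. For $T-1\le s\le t(T)$, we have $\log w_T(s,x_s)=\tau(\bar m(T)+B_s)+O(r\tau^2)$. Write $s=t(T)-v$, and recall that $|T-t(T)|\le\lambda^{-1/2}$. By \eqref{conc},
\[
\Q_T[w_T(s,x_s)]\le\exp\big(\tau\bar m(T)+|\tau|\sqrt r+Cr\tau^2\big)\le C\exp\big((T-t(T))\bar m(T)-r^2v/8\big).
\]
Also $M_T(0)\asymp M_{t(T)}(0)e^{(T-t(T))\bar m(T)}$. Hence
\[
\frac1{M_T(0)}\int_{T-1}^{t(T)}\Q_T[w_T(s,x_s)]\,ds\le\frac C{r^2M_{t(T)}(0)}.
\]
In this case $1+\lambda^2/\kappa\le2$.

By Lemma \ref{second} and \eqref{exit}, we have $|M_T(s)/M_T(0)-1|\le3\eps$ for all $s\le t(T)$, outside an event of probability at most
\begin{equation}\label{one}
C_\eps\Big(e^{k-h/2}+e^{-\sqrt\lambda}+\frac{\1_{\{\lambda\le0.8r\}}}{r^2M_{t(T)}(0)}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: a grid of martingales.} Apply Step 1 to all multiples $T$ of $\eps\lambda^{-1/2}$ within $\lambda^{-1/2}$ of $[t_1,t_2]$. When $\lambda\le0.8r$, we have $t(T)=t_2$ for $O(1/\eps)$ values of $T$. For the others, part 1 shows that $M_{t(T)}(0)$ at least doubles with each step down the grid. So the sum of the bounds \eqref{one} is at most \eqref{fail}.

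The definition of $w_T$ gives the identity
\[
\big\la\nu_t,e^{a'(x-\bar m(t))}\big\ra=\frac{M_{t+a'}(t)}{M_{t+a'}(0)}\,M_t(0)\,\pi_t(e^{-a'y})\,e^{a'^2t/2}.
\]
Take $t\in[t_1,t_2]$ and $a'=a/\sqrt\lambda$. By Step 1, \eqref{conc} and $t\sim\lambda$, the estimate \eqref{mgf} holds for those $a\in[-1,1]$ for which $t+a'$ is on the grid. These values of $a$ have spacing $\eps$. The left side of \eqref{mgf} is convex in $a$, so the estimate extends to all $|a|\le1/2$. \qed

\section{Proof of Proposition \ref{edge}}\label{edgesec}

Let $s'=v_nr$, and let $\lambda(\cdot)$ solve \eqref{ode} with $\lambda(s')=r+ae^{v_n}/r^2$. For $s'\le s\le s^*+r$,
\begin{equation}\label{curve}
\lambda(s)-r=(1+o(1))ae^{s/r}/r^2=O(r^{-3/4}),\qquad g(s)=1+O(r^{-7/4}).
\end{equation}
Fix a small $\eps_1>0$. Constants in this section may depend on $a$, $v$ and $\eps_1$.

\subsection{A supersolution and a subsolution}

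The function $F(z)=e^z\varphi(z)/A$ satisfies $F''=2Ae^{-z}F^2$. It is positive and convex, with $0<F'<1$. For $z\le0$ we have $F(z)\le Ce^z$. For $z\ge0$, integrating the equation gives
\begin{equation}\label{Fbound}
|F(z)-z|+|1-F'(z)|\le C(1+z)^2e^{-z}.
\end{equation}
Upper signs below refer to the supersolution. Put
\[
E=e_1\mp\frac{2\eps_1}r,\qquad\ell(s)=\frac{\lambda(s)^2}2+E,\qquad y=\ell(s)-x,\qquad z=ry,\qquad\chi=\frac{F(z)\pm\eps_1}r.
\]
Let $\alpha^3=1\mp r^{-3/2}$ and $\Phi_\alpha(y)=\Phi(\alpha y)/\alpha$, so that $\frac12\Phi_\alpha''=(\alpha^3y-\alpha^2e_1)\Phi_\alpha$. Define
\[
u^\pm(s,x)=\frac{(1\pm\eps_1)A}{b_\pm}\,r^3e^{-\lambda(s)y}\,\Phi_\alpha(\chi)\1_{\{\chi>0\}}.
\]
The function $u^+$ is smooth and positive. The function $u^-$ vanishes for $z\le-C$, and it is at most $Cr^2=o(\kappa)$.

\begin{Lemma}\label{subsuper}
For $s'\le s\le s^*+r$, we have $\pm\cN u^\pm\le0$ wherever $u^\pm>0$.
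\end{Lemma}

\begin{proof}
Write $u=u^\pm$. By \eqref{frame}, $\cN u/u=I_1+I_2$, where
\[
I_1=(\alpha^3\chi-\alpha^2e_1)F'^2+E-gy,\qquad I_2=Are^{-z}F^2\frac{\Phi_\alpha'(\chi)}{\Phi_\alpha(\chi)}-bu.
\]
For $z\le0$ we have $|I_1|\le C(1+|z|)$. For $z\ge0$, \eqref{Fbound} gives
\[
I_1=(\alpha^3-g)y\pm\alpha^3\eps_1/r+E-\alpha^2e_1+O\big((1+z)^3e^{-z}\big).
\]
By \eqref{curve}, $\pm(\alpha^3-g)\le0$. Therefore
\begin{equation}\label{I1}
\pm I_1\le-\frac{\eps_1}{2r}+C(1+z)^3e^{-z},\qquad z\ge0.
\end{equation}

Suppose $|z|\le\sqrt r$. Then $\chi\to0$, $e^{-\lambda y}\sim e^{-z}$ and $x\in[0,r^2]$, so
\[
I_2=Ar^2e^{-z}\Big((1+o(1))\frac{F^2}{F\pm\eps_1}-(1+o(1))(1\pm\eps_1)\frac b{b_\pm}(F\pm\eps_1)\Big).
\]
With the upper signs, the expression in parentheses is at most $-\frac12\eps_1(F+\eps_1)$. With the lower signs we have $F>\eps_1$, and it is at least $\frac12\eps_1F$. In both cases $\pm I_2\le-cr^2(1+z_+)e^{-z}$, which outweighs the upper bounds on $\pm I_1$.

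If $z>\sqrt r$, then $b\le1/\Delta$ and $|\Phi_\alpha'/\Phi_\alpha|(\chi)\le C(\chi+1/\chi)$. So $|I_2|\le e^{-z/2}$, and \eqref{I1} suffices.

If $z<-\sqrt r$, only $u^+$ is positive. Here $b\ge\Delta$, so $I_2\le Cr^2e^z-cr^2e^{|z|/2}$, which outweighs $I_1$.
\end{proof}

\subsection{The products at the two ends}

By \eqref{init} or (F1), $\log\cZ(s')$ is tight and $\cY(s')/r\to_p0$. As in Lemma \ref{start}, we may delete the particles to the right of $L+1$ at time $s'$, since whp this does not affect $\nu_\varsigma$. By Lemmas \ref{product} and \ref{subsuper} and optional stopping,
\begin{equation}\label{stop}
\Pi_{u^+}(s')\le\E[\Pi_{u^+}(\varsigma)\mid\F_{s'}],\qquad\Pi_{u^-}(s')\ge\E[\Pi_{u^-}(\varsigma)\mid\F_{s'}].
\end{equation}

We have $\ell(s')=L+(ae^{v_n}\mp2\eps_1)/r+O(r^{-4})$ and $\chi_+=y_++O(1/r)$. Since $\Phi$ and $\Phi'$ decay faster than any exponential, it follows that for $x\le L+1$,
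\[
u^\pm(s',x)=C_\pm r^3e^{r(x-L)}\big(\Phi(L-x)\1_{\{x<L\}}+O(1/r)\big),\qquad C_\pm=(1\pm\eps_1)e^{\pm2\eps_1}e^{-ae^{v_n}}\frac A{b_\pm}.
\]
For $x<L$ this is $O(r^2)=o(\kappa)$. The particles with $x\ge L$ contribute $O(\cY(s')/r)$ to $\la\nu_{s'},u^\pm\ra$. Hence
\begin{equation}\label{initial}
\Pi_{u^\pm}(s')=\exp(-C_\pm\cZ(s'))+o_p(1).
\end{equation}

Now consider time $\varsigma$, on the event that $\nu_\varsigma$ is regular and $|\Lambda-r|\le\sqrt r$. Write $\lambda=\lambda(\varsigma)$ and $\ell=\ell(\varsigma)$.

If $G_n>a+\eps$, then \eqref{curve} gives $\Lambda\ge\lambda+\frac12\eps r^{-3/4}$, so $\Lambda^2/2\ge\ell+4$. By regularity there is mass at least $e^\Lambda$ to the right of $\ell$, where $u^+\ge1$. Thus $\Pi_{u^+}(\varsigma)\le\exp(-e^\Lambda)$.

If $G_n\le a-\eps$, then likewise $\Lambda\le\lambda$ and $\Lambda^2/2\le\ell-2$. Since $u^-$ vanishes for $x>\ell+1$,
\[
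u^-(\varsigma,x)\le Cr^3e^\lambda e^{\Lambda(x-\ell-1)}\le Cr^3e^{\lambda-3\Lambda}e^{\Lambda(x-\Lambda^2/2)}.
\]
By regularity, $1-\Pi_{u^-}(\varsigma)\le\la\nu_\varsigma,u^-\ra\le Cr^3e^{K(\Lambda)-r}\to0$.

Combining these two observations with \eqref{stop} and \eqref{initial} gives
\begin{align*}
\P(G_n\le a+\eps\mid\F_{s'})&\ge e^{-C_+\cZ(s')}-o_p(1),\\
\P(G_n\le a-\eps\mid\F_{s'})&\le e^{-C_-\cZ(s')}+o_p(1).
\end{align*}
Taking $\eps_1$ small in terms of $\eps$ completes the proof. \qed

\end{document}
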